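\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\TT{{\mathbb T}}
\def\SS{{\mathfrak S}}
\def\M{\mathcal{M}}
\def\X{\mathcal{X}}
\def\OO{\mathscr{O}}
\def\Br{\mathscr{B}}
\def\K{\mathrm{K}}
\def\T{\mathrm{T}}
\def\GIT{\mathrm{GIT}}
\def\BB{\mathrm{BB}}
\def\tor{\mathrm{tor}}
\def\ord{\mathrm{ord}}
\def\PGL{\mathrm{PGL}}
\def\git{/\!/}

\begin{document}

\title[Kirwan blow-ups of moduli of weighted points]{Kirwan blow-ups and toroidal compactifications for arbitrarily weighted and coloured points on $\mathbb{P}^1$}
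\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The GIT moduli space of weighted, partially ordered points on $\P^1$ has two natural partial resolutions: its Kirwan blow-up, and the finite quotient of the Kirwan blow-up for ordered points. For any number of points, any weights and any partial ordering, we prove that either they are naturally isomorphic or their integral cohomology rings differ. A combinatorial condition decides between the two cases, and we find the exact indeterminacy loci of the natural birational maps. For every Deligne-Mostow ball quotient, arithmetic or not, the second space is the toroidal compactification. In these cases the same condition also decides $K$-equivalence, derived equivalence and log canonicity of the Kirwan pair. This settles questions raised by Hulek and Maeda and corrects their isomorphism criterion.
\end{abstract}

\maketitle

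\section{Introduction}
Hulek and Maeda \cite{HM22} compared the Kirwan blow-up and the toroidal compactification of the moduli space of 8 unordered points on $\P^1$. They found that the Deligne-Mostow isomorphism lifts in neither direction, and that the two spaces have equal Betti numbers without being $K$-equivalent. Here we carry out the comparison for any number of points, with arbitrary weights and an arbitrary partial ordering.

The first example of this behaviour was the moduli space of cubic surfaces \cite{CMGHL24}. Hulek-Kond\={o}-Maeda \cite{HKM24} treated 12 points and also excluded a derived equivalence. For ordered points, in contrast, the two compactifications agree by Gallardo-Kerr-Schaffler \cite{GKS21}. The work closest to ours is \cite{HM25}, which studies the natural birational map for 85 arithmetic Deligne-Mostow varieties. It leaves open whether the two spaces can be $K$-equivalent, and whether the Kirwan pair can be log canonical, when this map is not an isomorphism \cite[Remark 1.10]{HM25}. The non-arithmetic cases are recorded as open in \cite[Remark 8.4]{YZ24}.

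\subsection{Main results}
Fix $n\geq5$ and rational weights $0<w_i<1$ with $w_1+\dots+w_n=2$. Fix also a \emph{colouring} of $\{1,\dots,n\}$ in which points of the same colour have the same weight. Let $n_c$ be the number of points of colour $c$, and put $\Sigma=\prod_c\SS_{n_c}$. With the linearisation given by the weights, let
\[
\M_{\ord}^{\GIT}=(\P^1)^n\git\PGL_2(\C),\qquad
\M^{\GIT}=\Bigl(\prod_c\P^{n_c}\Bigr)\git\PGL_2(\C)=\M^{\GIT}_{\ord}/\Sigma .
\]
These varieties have dimension $d=n-3$. We write $\M^{\K}_{\ord}$ and $\M^{\K}$ for their Kirwan blow-ups, and study the natural birational map
\[
g:\M^{\K}\dashrightarrow\M^{\T}:=\M^{\K}_{\ord}/\Sigma .
\]
The exceptional divisors over $\M^{\GIT}$ are denoted by $\Delta\subset\M^{\K}$ and $T\subset\M^{\T}$.

Call $I\subset\{1,\dots,n\}$ \emph{balanced} if $\sum_{i\in I}w_i=1$. The relevant condition is:
\begin{itemize}
\item[(H)] In every balanced set with at least three elements, all colours are distinct.
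\end{itemize}
A birational map is \emph{crepant} if the two relative canonical divisors on a common resolution are equal.

\begin{thm}[Theorems \ref{thm:indet}, \ref{thm:ring}, Propositions \ref{prop:crepant}, \ref{prop:betti}]\label{main:all}
For arbitrary weights and colours, $\M^{\K}$ and $\M^{\T}$ have the same Betti numbers, and the following are equivalent.
\begin{enumerate}
\item Condition $(\mathrm H)$ holds.
\item The map $g$ is an isomorphism.
\item At least one of $g$ and $g^{-1}$ is a morphism.
\item The map $g$ is crepant.
\item The spaces $\M^{\K}$ and $\M^{\T}$ are homotopy equivalent.
\item The graded rings $H^*(\M^{\K},\Z)$ and $H^*(\M^{\T},\Z)$ are isomorphic.
\end{enumerate}
\end{thm}

Theorem \ref{thm:indet} also says exactly where $g$ and $g^{-1}$ are defined. For 8 unordered points it sharpens \cite[Theorem 1.1]{HM22} as follows. Each of the two maps contracts the exceptional divisor to a point, and each is undefined precisely along an irreducible threefold. For $g$, this threefold is the intersection of $\Delta$ with the strict transform of the discriminant.

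We say that the weights and colours form a \emph{Deligne-Mostow datum} if, for all $i\neq j$ with $w_i+w_j<1$,
\begin{equation}\label{eq:DM}
(1-w_i-w_j)^{-1}\in\begin{cases}\frac12\Z&\text{if $i$ and $j$ have the same colour},\\ \Z&\text{otherwise.}\end{cases}
\end{equation}
Then $\M^{\GIT}$ is the Baily-Borel compactification of a ball quotient $\B^d/\Gamma$, where $\Gamma$ need not be arithmetic. Let $\Br$ be the branch divisor of $\B^d\to\B^d/\Gamma$ with its standard coefficients. A tilde denotes a strict transform.

\begin{thm}[Theorems \ref{thm:tor}, \ref{thm:KD}, Corollary \ref{cor:lc}]\label{main:DM}
For every Deligne-Mostow datum, $\M^{\T}$ is the toroidal compactification of $\B^d/\Gamma$. Conditions $(1)$--$(6)$ are then also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{6}
\item The varieties $\M^{\K}$ and $\M^{\T}$ are $K$-equivalent, that is, some birational map between them is crepant.
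\item The smooth stacks associated with $\M^{\K}$ and $\M^{\T}$ have equivalent bounded derived categories of coherent sheaves.
\item The pair $(\M^{\K},\widetilde\Br+\Delta)$ is log canonical.
\end{enumerate}
\end{thm}

\begin{rem}
Condition (H) is strictly stronger than the criterion (T) stated in the arXiv version of \cite[Theorem 1.4]{HM25}. Thus (T) is necessary for $g$ to be an isomorphism, but not sufficient; see Remark \ref{rem:T}.
\end{rem}

\begin{rem}
In \cite{HM22}, $K$-equivalence is phrased with $\Q$-linear equivalence of the pulled-back canonical divisors. The two definitions agree for canonical singularities. Our varieties can have worse quotient singularities, and we always use the crepant definition, as in \cite{Ya06}. Outside the Deligne-Mostow list we decide (7) and (8) only in part; see Section \ref{sec:other}.
\end{rem}

\subsection{Outline of the proofs}
As in \cite{CMGHL24,HM22}, we start from a Luna slice. We show that $\M^{\K}$ and $\M^{\T}$ are locally quotients of one variety by two different actions of a torus of rank two. This realises the weighted blow-up picture suggested in \cite[Section 2]{CMGHL24} and gives a formula for $g$.

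To exclude abstract equivalences we use invariants that are sums over the cusps. The difficulty is that there can be many cusps of different kinds, whose contributions might cancel. For (6) we use a discriminant $\delta\in\Q_{>0}$ of the cup product. We prove that the largest prime occurring in the contribution of a cusp to $\delta(\M^{\K})/\delta(\M^{\T})$ always lies in the numerator, so that cancellation is impossible. For (7) and (8) we refine the stringy Euler number by determinants of stabilizer elements. The idea of separating the two spaces by a prime that is absent from the stabilizers on one side comes from \cite{CMGHL24,HM22}.

\subsection{Organization of the paper}
Section \ref{sec:GIT} contains the local models and identifies the toroidal compactification. The indeterminacy loci are found in Section \ref{sec:ext}. Section \ref{sec:K} deals with (4), (7) and (8), and Section \ref{sec:coh} with cohomology. Section \ref{sec:other} discusses what remains open.

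\section{GIT quotients and ball quotients}\label{sec:GIT}

\subsection{Cusps and their exponents}
A configuration is semi-stable if no point of $\P^1$ carries weight greater than 1. It is strictly polystable if it is supported on two points, each of weight 1. Hence the strictly polystable points of $\M^{\GIT}$, which we call \emph{cusps}, correspond to the $\Sigma$-orbits of partitions $\{I,J\}$ into two balanced sets. A cusp is \emph{symmetric} if an element of $\Sigma$ exchanges $I$ and $J$.

Suppose that $I$ contains $k_c$ points of colour $c$. Concatenate the sequences $(1,2,\dots,k_c)$ and delete one entry 1. We call the result $a=(a_1,\dots,a_p)$ the sequence of \emph{exponents} of $I$; the order of its entries plays no role. Let $b=(b_1,\dots,b_q)$ be the exponents of $J$, and put $A=\sum a_i$ and $B=\sum b_j$. Thus
\[
p=|I|-1\geq1,\qquad q=|J|-1\geq1,\qquad d=p+q-1 .
\]

If the colours in $I$ are distinct or $|I|=2$, then $a$ is $(1,\dots,1)$ or $(2)$. In all other cases,
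\begin{equation}\label{eq:nonconst}
\text{$a$ contains both $1$ and $2$,\quad or\quad $a=(2,3,\dots,k)$ with $k\geq3$.}
\end{equation}
In particular $\gcd(a)=1$ if $p\geq2$. We call a cusp \emph{homogeneous} if both $a$ and $b$ are constant sequences. Condition (H) says that all cusps are homogeneous.

\subsection{Local models}
Fix a cusp $\xi$, and let $\Delta_\xi$ and $T_\xi$ be the divisors above it. Put $U=(\C^p\setminus0)\times(\C^q\setminus0)$. The torus $\TT=(\C^\times)^2$ acts on $U\times\C$ in two ways:
\begin{align}
(\lambda,\nu)\cdot(x_i,y_j,t)&=(\lambda^{a_i}\nu x_i,\ \lambda^{-b_j}\nu y_j,\ \nu^{-1}t),\label{eq:K}\\
(\alpha,\beta)\cdot(x_i,y_j,t)&=(\alpha^{a_i}x_i,\ \beta^{b_j}y_j,\ (\alpha\beta)^{-1}t).\label{eq:T}
\end{align}
Both actions are faithful, because $\max(p,q)\geq2$. Let $N^{\K}$ and $N^{\T}$ be the respective quotients. If $\xi$ is symmetric, then $a=b$, and we put $\iota(x,y,t)=(y,x,t)$. Otherwise $\iota$ denotes the identity.

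\begin{prop}\label{prop:local}
Over an analytic neighbourhood of $\xi$, the spaces $\M^{\K}$ and $\M^{\T}$ are isomorphic to neighbourhoods of $\{t=0\}$ in $N^{\K}/\iota$ and $N^{\T}/\iota$. Under these isomorphisms, $g[x,y,1]=[x,y,1]$.
\end{prop}
\begin{proof}
Place the points of $I$ at $0$ and those of $J$ at $\infty$, with local coordinates $z$ and $z'=1/z$. Let
\[
V_{\ord}=\Bigl\{(z,z')\in\C^I\times\C^J\Bigm|\sum z_i=\sum z'_j=0\Bigr\},
\qquad W=\Sigma\cap(\SS_I\times\SS_J).
\]
The elementary symmetric functions of the points of each colour in $I$, and in $J$, are coordinates on $(\C^I\times\C^J)/W$. The map from this space to $\prod\P^{n_c}$ is \'etale at the origin. In these coordinates $V=V_{\ord}/W$ is a linear subspace $\C^p\times\C^q$, on which $z\mapsto\lambda z$ acts with weights $(a,-b)$.

The tangent space of the orbit is spanned by the translations in $z$ and in $z'$. These change $\sum z_i$ and $\sum z_j'$ independently, so $V_{\ord}$ and $V$ are transversal to the respective orbits. They are invariant under the respective stabilizers. In the ordered case the stabilizer is $\C^\times$. In the other case it is the group $R$ generated by $\C^\times$ and, for symmetric $\xi$, the inversion $z\mapsto1/z$, which exchanges $x$ and $y$.

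By Luna's slice theorem \cite{Lu73}, the map $\M_{\ord}^{\GIT}\to\M^{\GIT}$ is locally $V_{\ord}\git\C^\times\to V\git R$. The Kirwan blow-ups are obtained by blowing up the origins, removing the strict transforms of the null cones, and taking quotients \cite{Ki85}.

The blow-up of $V$ is $((V\setminus0)\times\C)/\C^\times$, mapping to $V$ by $(x,y,t)\mapsto(tx,ty)$. The null cone is $\{x=0\}\cup\{y=0\}$. This gives $N^{\K}/\iota$.

For $V_{\ord}$ we get \eqref{eq:K} with all exponents equal to 1. Here $(-1,-1)$ only changes the sign of $t$. Replace $t$ by $t^2$, and put $\alpha=\lambda\nu$ and $\beta=\lambda^{-1}\nu$. We obtain \eqref{eq:T} with all exponents equal to 1, whose quotient is the total space of
\begin{equation}\label{eq:ord}
\OO(-1,-1)\longrightarrow\P^{p-1}\times\P^{q-1}.
\end{equation}
Dividing by $W$ gives $N^{\T}$. The stabilizer of $\{I,J\}$ in $\Sigma$ acts on $N^{\T}$ through $\iota$.
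\end{proof}

Let $P_{ij}$ be the point of $N^{\K}$ or $N^{\T}$ at which only $x_i$ and $y_j$ are non-zero. Setting $x_i=y_j=1$ gives a chart $\C^d/G_{ij}$. The group and its characters on the remaining coordinates are as follows, where $\mu_m$ denotes the $m$-th roots of unity:
\begin{equation}\label{eq:charts}
\renewcommand*{\arraystretch}{1.3}
\begin{array}{c|c|ccc}
&G_{ij}&x_{i'}&y_{j'}&t\\\hline
N^{\K}&\mu_{a_i+b_j}&\lambda^{a_{i'}-a_i}&\lambda^{b_j-b_{j'}}&\lambda^{a_i}\\
N^{\T}&\mu_{a_i}\times\mu_{b_j}&\alpha^{a_{i'}}&\beta^{b_{j'}}&(\alpha\beta)^{-1}
\end{array}
\end{equation}

For a constructible function $F$ we write $\int F\,d\chi=\sum_s s\,\chi_c(F^{-1}(s))$. Both $N^{\K}$ and $N^{\T}$ are toric, with fixed points $P_{ij}$. Hence, if $F(P)$ depends only on the singularity at $P$, then on either space
\begin{equation}\label{eq:loc}
\int_{\{t=0\}}F\,d\chi=\sum_{i,j}F(P_{ij}).
\end{equation}

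In the next lemma, stabilizers are taken in $\TT\rtimes\langle\iota\rangle$.

\begin{lem}\label{lem:prime}
Let $\xi$ be inhomogeneous, and let $\ell$ be an odd prime larger than all exponents at $\xi$.
\begin{enumerate}
\item No point of $T_\xi$ has a stabilizer of order divisible by $\ell$.
\item The points of $\Delta_\xi$ with this property form a disjoint union of products $Z_r$ of two projective spaces. Here $r$ runs over the integers such that $r$ occurs in $a$ and $\ell-r$ occurs in $b$. For symmetric $\xi$ we identify $Z_r$ with $Z_{\ell-r}$.
\item Along $Z_r$ the stabilizer is $\mu_\ell$. It acts with at least two non-trivial eigenvalues, and with determinant $\lambda^{A-B-dr}$.
\end{enumerate}
\end{lem}
\begin{proof}
On $T_\xi$ each stabilizer has order dividing some $2a_ib_j$, which proves (1).

Under \eqref{eq:K}, the stabilizer of $(x,y,0)$ in $\TT$ is cyclic of order $\gcd\{a_i+b_j\mid x_iy_j\neq0\}$. Since $a_i+b_j<2\ell$, this order is divisible by $\ell$ exactly when $x$ involves a single exponent $r$ and $y$ involves only the exponent $\ell-r$. Modulo $\TT$, these points form a product of two projective spaces. If $\xi$ is symmetric, $\iota$ exchanges the disjoint loci belonging to $r$ and $\ell-r$, so it adds nothing to the stabilizers. This proves (2) and the first claim of (3).

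By \eqref{eq:charts}, the group $\mu_\ell$ acts non-trivially on $t$. It acts non-trivially on another coordinate, since $a$ or $b$ is not constant. The exponent of the determinant is $A-pr+q(\ell-r)-B+r\equiv A-B-dr \pmod\ell$.
\end{proof}

\subsection{Toroidal compactifications}
Let $\Gamma\subset\mathrm{PU}(1,d)$ be any lattice, with $d\geq2$. A suitable normal subgroup of finite index has a smooth projective toroidal compactification. Its boundary is a disjoint union of abelian varieties with negative normal bundles, and contracting them gives the projective Baily-Borel compactification. For non-arithmetic lattices see \cite{Mok12}. Passing to the quotient, we obtain $X^{\tor}\to X^{\BB}$ for $\B^d/\Gamma$, with one prime divisor over each cusp.

Near a boundary component of the smooth cover, the standard volume form of the Siegel domain generates the log canonical bundle. Moreover, log discrepancies are only multiplied by ramification indices under finite crepant covers \cite[proof of Proposition 5.20]{KM98}. It follows that $(X^{\BB},\Br)$ is log canonical, and that \emph{the toroidal boundary components are the only divisors of log discrepancy zero}. This gives the following variant of Odaka's characterization \cite[Theorem 3.1]{Od22}.

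\begin{prop}\label{prop:lc}
Let $f:X\to X^{\BB}$ be a projective morphism from a normal variety which is an isomorphism over $\B^d/\Gamma$. Assume that the fibre over each cusp $\xi$ is a $\Q$-Cartier prime divisor $E_\xi$, and that $-E=-\sum E_\xi$ is $f$-ample. Write
\[
K_X+\widetilde\Br+E=f^*(K_{X^{\BB}}+\Br)+\sum c_\xi E_\xi .
\]
Then $X=X^{\tor}$ if and only if all $c_\xi$ vanish, and this holds if and only if $(X,\widetilde\Br+E)$ is log canonical.
\end{prop}
\begin{proof}
The number $c_\xi\geq0$ is the log discrepancy of $E_\xi$. If all $c_\xi$ vanish, the $E_\xi$ define the same valuations as the toroidal boundary components. Both varieties are then $\operatorname{Proj}\bigoplus_{m\geq0} f_*\OO_X(-mE)$, and the pair is log canonical.

If $c_\xi>0$, then $X\neq X^{\tor}$. Let $v$ be the valuation of the toroidal boundary component over $\xi$. Its centre on $X$ lies in $E_\xi$. Hence its log discrepancy for $(X,\widetilde\Br+E)$ is $-c_\xi v(E_\xi)<0$.
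\end{proof}

Now assume \eqref{eq:DM}. By \cite{DM86,Mos86}, the period map identifies $\M^{\GIT}$ with $X^{\BB}$ for some lattice $\Gamma$. As a multivalued map from $\M_{\ord}^{\GIT}$ to the ball, it is locally biholomorphic at configurations of distinct points. For $w_i+w_j<1$, it has the form $z\mapsto z^{1-w_i-w_j}$ transversally to the divisor $D_{ij}$ on which the points $i$ and $j$ collide.

Mostow states this for the symmetric group of a single colour, but the general case follows. Indeed, a colour needs the first line of \eqref{eq:DM} only if its weight is $\frac12-\frac1m$ with $m$ odd. Two such colours would violate the second line, since $mm'/(m+m')\notin\Z$ for odd $m,m'$. The remaining factors of $\Sigma$ act by isometries and merely enlarge the lattice.

\begin{thm}\label{thm:tor}
For every Deligne-Mostow datum, $\M^{\T}=X^{\tor}$.
\end{thm}
For arithmetic $\Gamma$ this is due to Gallardo-Kerr-Schaffler \cite{GKS21}. The following proof does not use arithmeticity.
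\begin{proof}
By the local form of the period map, $K_{X^{\BB}}+\Br$ pulls back to $K_{\M_{\ord}^{\GIT}}+\Br_{\ord}$, where $\Br_{\ord}=\sum(w_i+w_j)D_{ij}$. In view of Proposition \ref{prop:lc}, it suffices to show that the zero section $E$ of \eqref{eq:ord} has log discrepancy $c=0$ for this pair.

We may assume $p\geq2$. Let $C$ be a line in $\P^{p-1}\times\{\mathrm{pt}\}$. The divisors $\widetilde D_{ij}$ with $i,j\in I$ have degree 1 on $C$, and the others have degree 0. By adjunction,
\[
-c=(K_{\M^{\K}_{\ord}}+E+\widetilde\Br_{\ord})\cdot C=-p+\sum_{\{i,j\}\subset I}(w_i+w_j)=-p+p\sum_{i\in I}w_i=0.\qedhere
\]
\end{proof}

\section{Extendability of the birational map}\label{sec:ext}

\subsection{The indeterminacy loci}
The weights are again arbitrary. For $x\in\C^p$, let $x^{\max}$ and $x^{\min}$ be its projections to the coordinates of exponent $\max a$ and $\min a$. We use the same notation for $y$.

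\begin{thm}\label{thm:indet}
Let $\xi$ be a cusp.
\begin{enumerate}
\item The map $g$ is defined at $[x,y,0]\in\Delta_\xi$ if and only if $x^{\max}\neq0$ and $y^{\max}\neq0$. Its value is then $[x^{\max},y^{\max},0]$.
\item The map $g^{-1}$ is defined at $[x,y,0]\in T_\xi$ if and only if $x^{\min}\neq0$ and $y^{\min}\neq0$. Its value is then $[x^{\min},y^{\min},0]$.
\end{enumerate}
Thus $g$ is an isomorphism over a homogeneous cusp. Over an inhomogeneous cusp, neither $g$ nor $g^{-1}$ is a morphism.
\end{thm}
\begin{proof}
Let $k,l$ be positive integers and $\tau\neq0$. Using \eqref{eq:K} and \eqref{eq:T} to pass through a point with $t=1$, we find
\begin{align}
g[x_i,y_j,\tau^{kl}]&=[\tau^{l(k-a_i)}x_i,\ \tau^{k(l-b_j)}y_j,\ \tau^{k+l}],\label{eq:g}\\
g^{-1}[x_i,y_j,\tau^{k+l}]&=[\tau^{l(a_i-k)}x_i,\ \tau^{k(b_j-l)}y_j,\ \tau^{kl}].\label{eq:ginv}
\end{align}

Take $k=\max a$ and $l=\max b$. Where $x^{\max}$ and $y^{\max}$ are non-zero, the right-hand side of \eqref{eq:g} extends to $\tau=0$ with the stated value. So $g$ extends continuously there, and it is regular because $\M^{\K}$ is normal.

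Conversely, suppose that $g$ is defined at $P=[x,y,0]$. The points just treated are dense in $\Delta_\xi$. Hence $g(P)$ lies in the closed subset of $T_\xi$ on which only coordinates of maximal exponent are non-zero. Now apply \eqref{eq:g} with $k$ and $l$ the largest exponents that actually occur in $x$ and $y$, and let $\tau\to0$. We see that $g(P)$ involves only the exponents $k$ and $l$. Therefore $k=\max a$ and $l=\max b$.

This proves (1). The same argument with \eqref{eq:ginv} and minima proves (2).
\end{proof}

For 8 unordered points there is one cusp. It is symmetric, with $a=b=(2,3,4)$. The map $g$ is undefined where one of the two coordinates of exponent 4 vanishes, and $g^{-1}$ is undefined where one of those of exponent 2 vanishes. Both loci are irreducible modulo $\iota$. The discriminant of $z^4+u_2z^2+u_3z+u_4$ has lowest-order term $256u_4^3$. Hence the first locus is cut out on $\Delta$ by the strict transform of the discriminant.

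\subsection{Consequences for Deligne-Mostow varieties}
Applying Proposition \ref{prop:lc} to $\M^{\K}$ and using Theorems \ref{thm:tor} and \ref{thm:indet}, we obtain the following. It confirms the expectation in \cite[Remark 1.10 (1)]{HM25}.

\begin{cor}\label{cor:lc}
For a Deligne-Mostow datum, $(\M^{\K},\widetilde\Br+\Delta)$ is log canonical if and only if $(\mathrm H)$ holds.
\end{cor}

\begin{rem}\label{rem:T}
In \cite{HM25} there is one colour class $S$, and all other classes are single points. Condition (T) there says that no balanced set contains three elements of $S$. For weights $(\frac14)^8$ and $S=\{1,2\}$, condition (T) holds and (H) fails.

One can check directly that $g$ is not an isomorphism in this example. At $I=\{1,2,3,4\}$, the functions $u=(z_1-z_2)^2$ and $z_3$ are linear coordinates on the slice $V$. The invariant function $u/z_3^2$ therefore has a pole along $\Delta_\xi$. On $V_{\ord}$ it is homogeneous of degree 0, so it has no pole along $T_\xi$. In \cite[Example 2.3]{HM25} the discriminant in the slice is taken to have normal crossings, but its branches $u=0$ and $u=(z_1+z_2-2z_3)^2$ are tangent.
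\end{rem}

\section{Canonical bundles and derived categories}\label{sec:K}

\subsection{Refined stringy Euler numbers}
Let $X$ be a projective variety of dimension $d$ with quotient singularities. Near a point $P$ it is $\C^d/G_P$, where $G_P$ contains no reflections. These charts define the associated smooth stack $\X$. For a root of unity $\zeta$, put
\[
e_\zeta(X)=\int_X\#\{\text{conjugacy classes of $G_P$ with determinant }\zeta\}\,d\chi .
\]
The sum $e(X)=\sum_\zeta e_\zeta(X)$ is the stringy Euler number. The next statement combines known results; compare \cite{Po13} for derived invariance of orbifold Hodge data.

\begin{prop}\label{prop:inv}
Among varieties of dimension $d$, each $e_\zeta$ is invariant under $K$-equivalence and under derived equivalence of the associated stacks.
\end{prop}
\begin{proof}
By \cite[Corollary 1.7]{Ya06}, $K$-equivalent smooth proper Deligne-Mumford stacks have the same orbifold Hodge numbers $h^{r,s}_{\mathrm{orb}}$, where $r,s\in\Q$ and $r-s\in\Z$. The number $e_\zeta$ is the sum of $(-1)^{r-s}h^{r,s}_{\mathrm{orb}}$ over all $(r,s)$ with $\exp(-2\pi\sqrt{-1}\,r)=\zeta$. This proves the first claim.

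For the second, let $\jmath:\X\to\X\times\X$ be the diagonal. Define the trace of a kernel $\mathcal F$ on $\X\times\X$ as $\chi(\X,L\jmath^*\mathcal F)$. By base change, the trace of a convolution of two kernels is the Euler characteristic of their tensor product. It is therefore independent of their order. By \cite[Theorem 1.1]{Kaw04}, every equivalence between such stacks has a kernel, unique up to isomorphism. Equivalences also commute with the Serre functors $-\otimes\omega[d]$. Hence the trace of $\jmath_*\omega^m$ is a derived invariant for every $m\in\Z$.

The cohomology sheaves of $L\jmath^*\jmath_*\omega^m$ are the direct images of the sheaves $\Omega^i\otimes\omega^m$ on the inertia stack, placed in degree $-i$. This is the excess intersection computation for the graphs of the elements of $G_P$; see \cite{ACH19}. By the orbifold Riemann-Roch and Gauss-Bonnet theorems \cite{Ks79,To99}, a line bundle $L$ on a component $\mathcal Z$ of the inertia stack, with coarse space $Z$, satisfies
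\[
\sum_i(-1)^i\chi(\mathcal Z,\Omega^i\otimes L)=\int_Z\frac1{|\mathrm{Aut}(z)|}\sum_{h\in \mathrm{Aut}(z)}\operatorname{tr}(h|L_z)\,d\chi .
\]
The trace of $\jmath_*\omega^m$ is thus
\[
\int_X\frac1{|G_P|}\sum_{hh'=h'h}\det(h)^{-m}\,d\chi=\sum_\zeta e_\zeta(X)\zeta^{-m}.
\]
These numbers, for all $m$, determine the $e_\zeta(X)$.
\end{proof}

\subsection{Computation at a cusp}
Let $D_\xi$ be the contribution of $\Delta_\xi$ to $e(\M^{\K})$ minus that of $T_\xi$ to $e(\M^{\T})$. Then $e(\M^{\K})-e(\M^{\T})=\sum D_\xi$, and only inhomogeneous cusps contribute. Put $\rho(a)=A/p-1$ and $\rho(b)=B/q-1$.

\begin{lem}\label{lem:D}
Let $\xi$ be inhomogeneous. If $\min(p,q)=1$, then $D_\xi>0$. If $p,q\geq2$, then
\[
D_\xi=\begin{cases}
pq-(A-p)(B-q)&\text{if $\xi$ is not symmetric},\\
(A+3)(p-A/2)&\text{if $\xi$ is symmetric and $p\geq3$},\\
4-a_1a_2&\text{if $\xi$ is symmetric and $p=2$}.
\end{cases}
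\]
In all three cases $D_\xi$ has the sign of $1-\rho(a)\rho(b)$. In the first two, the stabilizers in both local models contain no reflections.
\end{lem}
\begin{proof}
The reflections in $G_{ij}$ generate the direct product of the generic stabilizers of the coordinate hyperplanes. For $x_{i'}=0$ or $y_{j'}=0$, this stabilizer is the same in both models, and its order is the gcd of all the other exponents in $a$ and $b$. For $t=0$ it has order $\gcd(a)\gcd(b)$ in $N^{\T}$. In $N^{\K}$ it has order $\gcd_{i,j}(a_i+b_j)$, which is 1 by \eqref{eq:nonconst}.

Suppose that $q=1$, so that $\xi$ is not symmetric. Let $\kappa_i$ be the product of the above orders for the hyperplanes $x_{i'}=0$ with $i'\neq i$. The groups $G_P$ at $P_{i1}$ have orders $(a_i+b_1)/\kappa_i$ in $N^{\K}$ and $a_i/\kappa_i$ in $N^{\T}$. So $D_\xi>0$ by \eqref{eq:loc}. The case $p=1$ is the same.

If $p,q\geq2$, then $\gcd(a)=\gcd(b)=1$, and the $G_{ij}$ contain no reflections. By \eqref{eq:loc}, the divisor $\{t=0\}$ contributes $qA+pB$ in $N^{\K}$ and $AB$ in $N^{\T}$. This gives the first formula.

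Next, let $\xi$ be symmetric with $p\geq3$. We list the classes of elements $h\in\TT\iota$ with fixed points on $U$, and write $C(h)$ for the centralizer.
\begin{itemize}
\item For \eqref{eq:K}, $h$ is conjugate to a unique $(1,\nu)\iota$. Its fixed points satisfy $\nu=\pm1$ and $y=\nu x$. For each sign, $U^h/C(h)$ is a quotient of $\P^{p-1}$ by a diagonal involution. The Euler numbers add up to $2p$.
\item For \eqref{eq:T}, $h$ is conjugate to a unique $(\alpha,1)\iota$. Its fixed points satisfy $y=x$, and $x_i=0$ unless $\alpha^{a_i}=1$. So $U^h/C(h)$ is a weighted projective space with Euler number $\#\{i\mid\alpha^{a_i}=1\}$. These numbers add up to $A$.
\end{itemize}
Including the direction $t$, these fixed loci have dimension at most $p$ in the quotient. As $p<2p-2=d-1$, there are no reflections.

Let $G^0\subset G$ be finite groups with $[G:G^0]=2$. Write $c$ for the number of conjugacy classes, and $c^-(G)$ for the number of classes outside $G^0$. Then
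\[
c(G)=\tfrac12c(G^0)+\tfrac32c^-(G).
\]
Indeed, $|G|c(G)$ counts commuting pairs $(h,h')$, and the substitutions $(h',h)$ and $(h,hh')$ permute the three non-zero types of pairs modulo $G^0$ transitively. The integral of $c^-$ is $\sum_{[h]}\chi(U^h/C(h))$. Hence $\Delta_\xi$ contributes $pA+3p$, while $T_\xi$ contributes $(A^2+3A)/2$. This gives the second formula.

Finally, let $\xi$ be symmetric with $p=2$, so that $a$ is $(1,2)$ or $(2,3)$. Then $V\git R=\C^3$, with coordinates
\[
x_1y_1,\qquad x_2y_2,\qquad x_1^{a_2}y_2^{a_1}+x_2^{a_1}y_1^{a_2}.
\]
The two models are the weighted blow-ups defined by the degrees on $V$ and on $V_{\ord}$. Their primitive weights are $(2,2,a_1+a_2)$ and $(a_1,a_2,a_1a_2)$. These weights are the orders of the groups $G_P$ at the three toric fixed points. Subtracting their sums gives the third formula.
\end{proof}

\begin{prop}\label{prop:crepant}
For arbitrary weights, if $g$ is crepant, then $(\mathrm H)$ holds.
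\end{prop}
\begin{proof}
Suppose that $g$ is crepant and that $\xi$ is inhomogeneous. The invariance of stringy invariants also holds for constructible subsets with the same preimage on a common resolution \cite[Theorem 1.3]{Ya06}. Hence $D_\xi=0$. By Lemma \ref{lem:D}, we have $p,q\geq2$ and there are no reflections.

Take the chart of $N^{\T}$ at $P_{ij}$, where $a_i=k$ and $b_j=l$ are maximal. By \eqref{eq:g}, the valuation of $\Delta_\xi$, extended to this chart, takes the values $1-a_{i'}/k$, $1-b_{j'}/l$ and $1/k+1/l$ on the coordinates. Its log discrepancy over $\M^{\T}$ is at least their sum
\[
\Bigl(\frac1k+\sum_{i'}\Bigl(1-\frac{a_{i'}}k\Bigr)\Bigr)+\Bigl(\frac1l+\sum_{j'}\Bigl(1-\frac{b_{j'}}l\Bigr)\Bigr).
\]
The first bracket is at least 1 if $a$ contains 1. Otherwise $a=(2,\dots,k)$ with $k\geq3$, and it is at least $1-1/k\geq2/3$. The same bounds hold for the second bracket. So the log discrepancy is at least $4/3$, whereas crepancy requires it to be 1.
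\end{proof}

\subsection{Proof of Theorem \ref{main:DM}}
We first recall which balanced sets can occur.

\begin{lem}\label{lem:list}
In a Deligne-Mostow datum, all points of weight $\frac16$ have the same colour, and the weights $\frac14$ and $\frac16$ do not both occur. A balanced set with at least four elements has weights
\[
(\tfrac14)^4,\qquad(\tfrac16)^2(\tfrac13)^2,\qquad(\tfrac16)^3(\tfrac12),\qquad(\tfrac16)^4(\tfrac13)\qquad\text{or}\qquad(\tfrac16)^6 .
\]
\end{lem}
\begin{proof}
The first two claims follow from $\frac32\notin\Z$ and $\frac{12}7\notin\Z$. By \eqref{eq:DM}, two weights have sum at least $\frac12$ unless both equal $\frac16$. If the set contains at most one weight $\frac16$, this forces $(\frac14)^4$. Otherwise, its weights different from $\frac16$ are each at least $\frac13$ and have sum at most $\frac23$. This leaves the other four cases.
\end{proof}

\begin{thm}\label{thm:KD}
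Suppose that a Deligne-Mostow datum violates $(\mathrm H)$. Then $e_\zeta(\M^{\K})\neq e_\zeta(\M^{\T})$ for some $\zeta$. In particular, the two varieties are not $K$-equivalent, and their stacks are not derived equivalent.
\end{thm}
\begin{proof}
Assume that all $e_\zeta$ agree. Then $\sum D_\xi=0$. Let $\ell$ be an odd prime larger than all exponents at all cusps, and sum the $e_\zeta$ over the $\zeta$ of order divisible by $\ell$. By Lemma \ref{lem:prime}, an inhomogeneous cusp contributes zero on $\M^{\T}$ and a non-negative number on $\M^{\K}$. All these numbers must vanish. Hence, at every inhomogeneous cusp,
\begin{equation}\label{eq:cong}
A-B\equiv dr\pmod\ell\quad\text{whenever $r$ occurs in $a$ and $\ell-r$ occurs in $b$.}
\end{equation}

\emph{Case 1: some balanced set has six elements.} At the corresponding cusp, $a=(2,\dots,6)$ and $d=q+4$. We take $\ell=7$. Then \eqref{eq:cong} reads
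\[
20-B+(q+4)b_j\equiv0\pmod7\quad\text{for all }b_j\leq5 .
\]
For $b=(1,\dots,1)$ the left-hand side is 24, which is impossible. If $b$ is not constant, it contains two consecutive integers that are at most 3. This forces $q=3$ and $B\equiv6\pmod 7$, so $b=(1,2,3)$. By Lemma \ref{lem:list} the weights are then $(\frac16)^9(\frac12)$. There is a single cusp, and it has $D_\xi=-30$.

The remaining possibility is $b=(2)$, with weights $(\frac16)^6(\frac12)^2$. This cusp has $D_\xi>0$. The only other cusp has $a=b=(1,2,3)$ and contributes 0. In each case we contradict $\sum D_\xi=0$.

\emph{Case 2: no balanced set has six elements.} All exponents are at most 4, and we take $\ell=5$. Consider an inhomogeneous cusp with $D_\xi\leq0$. Then $p,q\geq2$ and $\rho(a)\rho(b)\geq1$. By Lemma \ref{lem:list}, both $a$ and $b$ occur in the following table:
\[
\renewcommand*{\arraystretch}{1.2}
\begin{array}{c|cccccc}
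&(2,3,4)&(1,2,3,4)&(2,3)&(1,2,3)&(1,2,2)&(1,2)\\\hline
\rho&2&3/2&3/2&1&2/3&1/2
\end{array}
\]
The pair $a=(2,3)$, $b=(1,2,2)$ violates \eqref{eq:cong} for $r=3$. In every other admissible pair, either both sequences contain 2 and 3, or one contains 3 and 4 while the other contains 1 and 2. So \eqref{eq:cong} holds for two consecutive values of $r$. As $d\leq7$, we get $d=5$ and $A\equiv B\pmod5$. Up to order, this leaves
\[
\text{(i) } a=b=(2,3,4),\qquad\text{(ii) } a=(1,2,3,4),\ b=(2,3),\qquad\text{(iii) } a=b=(1,2,3).
\]

Exactly four data have a cusp of type (i) or (ii). We list all their cusps by exponents, with a star marking a symmetric cusp. The values come from Lemma \ref{lem:D}.
\[
\renewcommand*{\arraystretch}{1.3}
\begin{array}{c|c|l|l}
\text{weights}&\Sigma&\text{cusps}&\sum D_\xi\\\hline
(\frac14)^8&\SS_8&(234|234)^*&-18\\
(\frac14)^8&\SS_4\times\SS_4&(234|234),\ (123|123),\ (122|122)^*&-27+0+4\\
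(\frac16)^4(\frac13)^4&\SS_4\times\SS_4&(1234|23),\ (122|122)^*&-10+4\\
(\frac16)^4(\frac13)^4&\SS_4\times\SS_3&(1234|23),\ (1234|12),\ (122|112)&-10+2+7
\end{array}
\]
None of the sums is zero, so (i) and (ii) do not occur.

A cusp of type (iii) has $D_\xi=0$. Since $\sum D_\xi=0$, every inhomogeneous cusp must now be of type (iii). Let $\{I,J\}$ be one. By Lemma \ref{lem:list} the weights are $(\frac14)^8$, because $(\frac16)^6(\frac12)^2$ belongs to Case 1. Choose two points of equal colour from $I$, and two points of equal colour from $J$. They form a balanced set with exponents $(1,2,2)$ or $(2,3,4)$. This gives an inhomogeneous cusp that is not of type (iii), a contradiction.
\end{proof}

Together with Theorems \ref{thm:tor} and \ref{thm:indet} and Corollary \ref{cor:lc}, this shows that each of (7), (8) and (9) is equivalent to (H).

\section{Cohomology}\label{sec:coh}
In this section the weights and colours are arbitrary.

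\subsection{The Betti numbers}
\begin{prop}\label{prop:betti}
The varieties $\M^{\K}$ and $\M^{\T}$ have the same Betti numbers.
\end{prop}
\begin{proof}
In either local model, the divisor $U/\TT$ has rational cohomology $H^*_{\TT}(U,\Q)$. The equivariant Euler classes $F_+,F_-\in\Q[u,v]$ of $\C^p$ and $\C^q$ are $\prod(v+a_iu)$ and $\prod(v-b_ju)$ for \eqref{eq:K}. For \eqref{eq:T} they are non-zero multiples of $u^p$ and $v^q$. In both cases they are coprime of degrees $p$ and $q$, so the Gysin sequences give $H^*_{\TT}(U,\Q)=\Q[u,v]/(F_+,F_-)$.

At a symmetric cusp, $\iota$ acts in both cases as a reflection on the span of $u$ and $v$, and it exchanges $F_+$ and $F_-$. By the Koszul resolution, the two rings have the same graded character. Hence $\Delta_\xi$ and $T_\xi$ have the same Betti numbers at every cusp.

The virtual Poincar\'e polynomial is additive, and it is the usual one for projective varieties with quotient singularities. Since $\M^{\K}\setminus\Delta=\M^{\T}\setminus T$, the claim follows.
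\end{proof}

\subsection{The discriminant of the cup product}
From now on, all homology and cohomology is integral. Let $X$ be an irreducible projective variety of dimension $d$ with quotient singularities. Let $t_k$ be the order of the torsion subgroup of $H^k(X)$. Let $\delta_k$ be the absolute value of the determinant of the pairing
\[
H^k(X)/\mathrm{tors}\times H^{2d-k}(X)/\mathrm{tors}\longrightarrow H^{2d}(X)\cong\Z .
\]
It is non-zero by rational Poincar\'e duality. We define
\[
\delta(X)=\prod_k\bigl(\delta_k/t_k^2\bigr)^{(-1)^k},\qquad
\delta(X,P)=\prod_{k<2d}|H_k(X,X\setminus P)|^{(-1)^k}.
\]
The number $\delta(X)$ depends only on the graded ring $H^*(X)$. If $X$ is $\C^d/G$ near $P$, then by transfer the groups in the second product are finite, and their orders involve only primes dividing $|G|$.

The idea of measuring the failure of integral duality by a torsion complex of sheaves goes back to Goresky-Siegel \cite{GS83}. For cyclic $G$, the local groups were computed by Kawasaki \cite{Ks73}. We need only the following two formulae.

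\begin{prop}\label{prop:delta}
\begin{enumerate}
\item We have $\log\delta(X)=\int_X\log\delta(X,P)\,d\chi$.
\item Let $G\subset(\C^\times)^d$ be finite, and let $m_1,\dots,m_d$ be the orders of its coordinate characters. Then $\delta(\C^d/G,0)=m_1\cdots m_d/|G|$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\phi$ be a map of finitely generated graded abelian groups with finite kernel and cokernel. Put
\[
\operatorname{ind}\phi=\prod_k\bigl(|\operatorname{coker}\phi_k|/|\ker\phi_k|\bigr)^{(-1)^k}.
\]
This index is multiplicative for maps of long exact sequences.

(1) The fundamental class defines a morphism $\Z_X\to\mathbb D_X[-2d]$ to the shifted dualizing complex. Its cone $\mathcal C$ is constructible with finite stalk cohomology. The alternating product of the orders of the stalk cohomology at $P$ is $\delta(X,P)$. Choose a triangulation adapted to $\mathcal C$ and filter by skeleta. This shows that the right-hand side of (1) is the logarithm of $\prod|H^k(X,\mathcal C)|^{(-1)^k}$.

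This product is the index of the cap product $H^k(X)\to H_{2d-k}(X)$. By the universal coefficient theorem, the ratio of the orders of cokernel and kernel in degree $k$ is $\delta_kt_{2d-k+1}/t_k$. The alternating product of these ratios is $\delta(X)$.

(2) Consider the push-forward in Borel-Moore homology along $\C^d\to\C^d/G$. The source is $\Z$ in degree $2d$, where the map has degree $|G|$. So the index is $|G|\,\delta(\C^d/G,0)$.

We compute the index again over the coordinate tori. On a torus of dimension $s\geq1$ the map is an isogeny, say of degree $m$. Its determinant on $H^{\mathrm{BM}}_{s+i}=\bigwedge^i\Z^s$ is $m^{\binom{s-1}{i-1}}$. The alternating product over $i$ is $m$ for $s=1$, and 1 for $s\geq2$. The origin also contributes 1. Hence only the axes contribute, and the index is $m_1\cdots m_d$.
\end{proof}

By (1), we can write $\delta(\M^{\K})/\delta(\M^{\T})=\prod_\xi R_\xi$, where $R_\xi\in\Q_{>0}$ is the contribution of $\Delta_\xi$ divided by that of $T_\xi$. For a finite sequence $c$ of positive integers, put
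\[
H(c)=\prod_{i,i'}\frac{c_i}{\gcd(c_i,c_{i'})}.
\]
We write $c+s$ for the sequence with entries $c_i+s$.

\begin{lem}\label{lem:R}
If $\xi$ is not symmetric, then
\[
R_\xi=\prod_{j=1}^q\frac{H(a+b_j)}{H(a)}\cdot\prod_{i=1}^p\frac{H(b+a_i)}{H(b)} .
\]
\end{lem}
\begin{proof}
Proposition \ref{prop:delta} (2) and \eqref{eq:charts} give
\begin{align*}
\delta(N^{\K},P_{ij})&=\frac1{\gcd(a_i,b_j)}\prod_{i'}\frac{a_i+b_j}{\gcd(a_i+b_j,a_{i'}+b_j)}\prod_{j'}\frac{a_i+b_j}{\gcd(a_i+b_j,a_i+b_{j'})},\\
\delta(N^{\T},P_{ij})&=\frac1{\gcd(a_i,b_j)}\prod_{i'}\frac{a_i}{\gcd(a_i,a_{i'})}\prod_{j'}\frac{b_j}{\gcd(b_j,b_{j'})}.
\end{align*}
By \eqref{eq:loc}, it remains to multiply over all $i$ and $j$.
\end{proof}

\subsection{An arithmetic lemma}
For $R\in\Q_{>0}$, write $R\succ1$ if $R\neq1$ and the largest prime in the factorization of $R$ has positive exponent. A non-empty product of such numbers is again $\succ1$.

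\begin{lem}\label{lem:arith}
Let $a$ be the sequence of exponents of a balanced set. If $a$ is not constant, then $H(a+s)/H(a)\succ1$ for every integer $s\geq1$.
\end{lem}
\begin{proof}
For a prime power $Q>1$, let $N_Q$ and $N'_Q$ be the numbers of entries of $a$ and of $a+s$ that are divisible by $Q$. The exponent of a prime $\ell$ in $H(a)$ is the sum of $N_Q(p-N_Q)$ over the powers $Q$ of $\ell$. Its exponent in $H(a+s)/H(a)$ is therefore the corresponding sum of
\[
\varepsilon_Q=(N'_Q-N_Q)(p-N_Q-N'_Q).
\]
If $Q\mid s$, the first factor vanishes. If $Q\nmid s$, the second factor counts the $a_i\not\equiv0,-s\pmod Q$, so it is non-negative. In particular $\varepsilon_2=0$.

Let $k=\max a\geq2$. Then $a$ consists of the block $(2,\dots,k)$ and of blocks $(1,\dots,k_c)$. Shifting a block of the second kind cannot decrease its number of multiples of $Q$. Let $m\leq M$ be the numbers $k$ and $s+1$ in increasing order, and put $\gamma=\gcd(m,M)$. For the first block, the number of multiples changes by
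\[
\eta_Q=\Bigl\lfloor\frac{m+M-1}Q\Bigr\rfloor-\Bigl\lfloor\frac mQ\Bigr\rfloor-\Bigl\lfloor\frac MQ\Bigr\rfloor\in\{-1,0,1\}.
\]
Thus $N'_Q-N_Q\geq\eta_Q$. Here $\eta_Q=-1$ exactly when $Q\mid\gamma$, and $\eta_Q=1$ implies $Q\nmid k$. We deduce two facts.
\begin{enumerate}
\item[(a)] If $\varepsilon_Q<0$, then $Q\geq3$ and $Q\mid\gamma$.
\item[(b)] If $Q\geq3$ and $\eta_Q=1$, then $\varepsilon_Q>0$.
\end{enumerate}
For (b) we need an entry $a_i\not\equiv0,-s\pmod Q$, and we use \eqref{eq:nonconst}. If $a$ contains 1 and 2, one of these works. If $a$ contains 2, 3 and 4, it meets three residue classes. If $a=(2,3)$, then $Q\nmid k$ gives $Q\geq4$, and one of 2 and 3 works.

Suppose that $\gamma\leq2$. By (a) all $\varepsilon_Q$ are non-negative, so by (b) it suffices to find $Q\geq3$ with $\eta_Q=1$. If $m=2$, take any prime power $Q\geq3$ dividing $M+1$. If $m\geq3$, Legendre's formula gives
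\[
\prod_{\ell}\prod_{f\geq1}\ell^{\eta_{\ell^f}}=\frac{(m+M-1)!}{m!\,M!}=\prod_{i=2}^m\frac{M+i-1}{i}\geq\frac42\cdot\frac53>2 .
\]
The factor belonging to $Q=2$ is at most 2, so such a $Q$ exists.

Suppose now that $\gamma\geq3$. Sylvester's theorem \cite{Er34} says that a product of $h$ consecutive integers, all greater than $h$, has a prime factor greater than $h$. Hence some prime $\ell\geq m$ divides one of $M+1,\dots,M+m-1$. If $\ell=m$, then $\gamma=m$ divides $M$, so $\ell$ divides none of these numbers. Therefore $\ell>m\geq\gamma$ and $\eta_\ell=1$. By (a) and (b), the prime $\ell$ has positive exponent, and no larger prime has negative exponent.
\end{proof}

\subsection{Proof of Theorem \ref{main:all}}
\begin{thm}\label{thm:ring}
If $(\mathrm H)$ fails, then $\delta(\M^{\K})/\delta(\M^{\T})\succ1$. In particular, the graded rings $H^*(\M^{\K},\Z)$ and $H^*(\M^{\T},\Z)$ are not isomorphic.
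\end{thm}
\begin{proof}
A homogeneous cusp has $R_\xi=1$ by Theorem \ref{thm:indet}. It suffices to prove $R_\xi\succ1$ for every inhomogeneous cusp. If $\xi$ is not symmetric, this follows from Lemmas \ref{lem:R} and \ref{lem:arith}, since $H$ equals 1 on constant sequences.

Let $\xi$ be symmetric, put $k=\max a$, and let $\ell$ be the largest prime not exceeding $2k$. By Bertrand's postulate $\ell>k\geq2$. The stabilizers have orders dividing $2(a_i+a_j)$ or $2a_ia_j$, so no prime larger than $\ell$ occurs in $R_\xi$.

The sums $a_i+a_j$ cover all integers from 2 to $2k$ if $a$ contains 1. Otherwise they cover those from 4 to $2k$, and $\ell\geq5$. In both cases at least one locus $Z_r$ of Lemma \ref{lem:prime} exists. Each $Z_r$ has positive Euler number. By Lemma \ref{lem:prime} (3) and Proposition \ref{prop:delta} (2), the function $\delta(\M^{\K},P)$ is a constant positive power of $\ell$ along $Z_r$. At all other points of $\Delta_\xi$ and $T_\xi$, the prime $\ell$ does not occur. Hence $\ell$ has positive exponent in $R_\xi$.
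\end{proof}

Theorem \ref{thm:indet} shows that (1), (2) and (3) of Theorem \ref{main:all} are equivalent. Clearly (2) implies (4) and (5), and (5) implies (6). Finally, (4) implies (1) by Proposition \ref{prop:crepant}, and (6) implies (1) by Theorem \ref{thm:ring}. With Proposition \ref{prop:betti}, the proof is complete.

\begin{rem}
Condition (6) cannot be stated with real coefficients. For $n=5$, both spaces are rational surfaces with quotient singularities and the same $b_2$. By the Hodge index theorem their real cohomology rings are isomorphic, whether or not (H) holds.
\end{rem}

\section{Weights outside the Deligne-Mostow list}\label{sec:other}
Conditions (7) and (8) make sense for all weights, and Proposition \ref{prop:inv} and Lemma \ref{lem:D} hold in that generality. For example, suppose that each colour occurs at most twice. Then $\rho<1$ for every sequence of exponents of length at least two. Every inhomogeneous cusp therefore has $D_\xi>0$, and (7) and (8) are again equivalent to (H).

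For general colourings the numbers $D_\xi$ take both signs, and we know no analogue of Lemma \ref{lem:arith} that prevents cancellation. Theorem \ref{main:all} shows that, if (H) fails, the two varieties are not isomorphic and the natural map is not crepant. Whether some other birational map can be crepant, or the two stacks can be derived equivalent, remains open for general data outside the Deligne-Mostow list.

\end{document}
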